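\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Poi}{\mathcal{P}}
\newcommand{\whcat}{\mathsf{W}}
\newcommand{\module}[1]{{#1}\text{-}\mathsf{mod}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
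\DeclareMathOperator{\gr}{gr}

\title{A short proof of reduction by stages for finite W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,f_2$ be compatible nilpotent elements of a simple Lie algebra.
Genra and Juillard proved that the Slodowy slice and the finite W-algebra
of $f_2$ are Hamiltonian reductions of those of $f_1$, and that the
Skryabin equivalence factors accordingly. We give an elementary and
self-contained proof of these results. All of them follow from a Taylor
expansion in Whittaker modules, which goes back to Skryabin and which we
prove in about a page, for the classical and quantum settings at once.
The theorem on W-algebras then comes from a single exact sequence.
It needs no cohomology, no geometry and no structure theorem for W-algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

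This note is about Hamiltonian reduction by stages: reducing first by a
normal subgroup and then by the quotient group should give the same result
as reducing by the whole group \cite{MMOPR}.

Let $G$ be a connected complex algebraic group with simple Lie algebra
$\g$. A nilpotent element $f\in\g$ and a good grading for it give rise to a
unipotent subgroup $M$ and a character $\chi$ of its Lie algebra $\m$.
The reduction of $\g^*$ by $M$ at $\chi$ is the Slodowy slice $S_f$.
The quantum reduction of the enveloping algebra $\U(\g)$ is the finite
W-algebra $\U(\g,f)$ \cite{Ko,Pr,GG,BG}.

Morgan asked when the slice and the W-algebra of one nilpotent element are
reductions of those of another \cite{Mo}. He constructed a homomorphism
from the two-stage quantum reduction to the one-stage reduction, and
approached its bijectivity through the classical limit. Genra and Juillard
found sufficient conditions in all types and proved the theorems recalled
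below \cite{GJ}. Their results have since been applied to translation
functors \cite{Ma} and to affine W-algebras \cite{GJaff}. In type A, Butson
and Nair obtained inverse Hamiltonian reductions by means of the affine
Grassmannian and Fedosov quantization \cite{BN}.

\subsection{Main results}

For $i=1,2$, let $f_i$ be a nilpotent element with a good grading
$\g=\bigoplus_j\g^{(i)}_j$. Let $\m_i$, $M_i$ and $\chi_i$ be attached to
it as in Section~\ref{sec:good}. Our only hypothesis is the following.
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\m_2=\m_1\oplus\m_0,\ \text{where $\m_1$ is an ideal and $\m_0$ a
subalgebra of $\m_2$,}\\
\text{and $\chi_1=\chi_2$ on $\m_1$.}
\end{gathered}
\end{equation}
It is implied by the assumptions of \cite[Main Theorem 1]{GJ}. Indeed,
these include the first line of \eqref{H} and the condition
$f_2-f_1\in\g^{(1)}_0$. The latter gives the second line, because
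$\g^{(1)}_0$ is orthogonal to $\m_1$. Set $M_0=\exp\m_0$.

We prove the four main theorems of \cite{GJ} under hypothesis \eqref{H}.

\begin{main}[Theorem \ref{thm:free}]\label{main:free}
The slice $S_{f_1}$ carries a Hamiltonian $M_0$-action whose moment map
$\mu_0$ satisfies $\mu_0^{-1}(0)\cong M_0\times S_{f_2}$ as
$M_0$-varieties.
\end{main}

\begin{main}[Theorem \ref{thm:classical}]\label{main:classical}
The Poisson varieties $\mu_0^{-1}(0)/M_0$ and $S_{f_2}$ are isomorphic.
\end{main}

The central result is the quantum version.

\begin{main}[Theorem \ref{thm:quantum}]\label{main:quantum}
The quantum Hamiltonian reduction of $\U(\g,f_1)$ by $\m_0$ is isomorphic
to $\U(\g,f_2)$.
\end{main}

It has a counterpart for modules. Write $\Wh_i$ for the functor of
Whittaker vectors with respect to $\m_i$, for $i=0,1,2$.

\begin{main}[Theorem \ref{thm:stages}]\label{main:skryabin}
The functor $\Wh_0$ is an equivalence from finitely generated Whittaker
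$\U(\g,f_1)$-modules to finitely generated $\U(\g,f_2)$-modules, and
$\Wh_2=\Wh_0\circ\Wh_1$.
\end{main}

\subsection{The method and its sources}

In \cite{GJ}, Main Theorem~\ref{main:quantum} is lifted from the first two.
For this one must show that the two-stage quantum reduction quantizes the
classical one. The argument uses the decomposition and quantization theorems
of Gan and Ginzburg, Premet's PBW basis of $\U(\g,f_1)$, a comparison of two
Kazhdan filtrations and three spectral sequences. A fourth spectral sequence
gives Main Theorem~\ref{main:skryabin}.

We do not pass through the classical limit. Reduction by stages says that
taking $\m_1$-invariants commutes with imposing the constraints of $\m_0$.
Imposing constraints is taking a cokernel, so it is enough that $\Wh_1$ be
exact. Exactness is evident once every vector has a unique expansion
$\sum_a x_1^{a_1}\cdots x_m^{a_m}w_a$, with fixed $x_j\in\g$ and Whittaker
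vectors $w_a$ (Theorem~\ref{thm:taylor}).

For Whittaker $\g$-modules, this expansion and the elements $x_j$ are due to
Skryabin \cite{Sk}. He computes the action of monomials of $\U(\m)$ on
monomials in the $x_j$, using an order on multi-indices. Our proof can be
read as a compression of his. We filter the module in a canonical way, find
triangular Weyl relations on the associated graded space, and treat one
variable at a time. The one-variable lemma is the standard computation
behind Kashiwara's theorem on $\mathcal D$-modules; Gan and Ginzburg note
this analogy in \cite[Section 6]{GG}. A Weyl algebra also underlies Losev's
proof of the Skryabin equivalence, where it comes from a decomposition of a
completion of $\U(\g)$ \cite{Lo}.

Our argument uses only commutators with $\m$, so it applies equally to
functions on the zero fibre of the moment map. It therefore reproves the
decomposition lemma of \cite{GG} as well as the Skryabin equivalence, and we
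assume neither. Beyond linear algebra, the proof of Main
Theorem~\ref{main:quantum} uses only the Poincar\'e--Birkhoff--Witt (PBW)
theorem for enveloping algebras. The geometric statements also use basic
facts on $\mathfrak{sl}_2$-modules and unipotent groups.

\subsection{Notations}

We work over $\C$. An index $i\in\{1,2\}$ on $S$, $\mu$, $A$, $I$, $Q$,
$\widehat I$ or $\Wh$ refers to the nilpotent element $f_i$. Since $\chi_2$
is a character of $\m_2$, hypothesis \eqref{H} gives
\begin{equation}\label{eq:ideal}
[u,y]\in\m_1\quad\text{and}\quad\chi_1([u,y])=0
\qquad\text{for all } u\in\m_2,\ y\in\m_1.
\end{equation}
We fix a basis $u_1,\dots,u_r$ of $\m_0$.

\section{Taylor expansion for Whittaker modules}\label{sec:taylor}

In this section we work with a single nilpotent element. We introduce a
setting that covers Whittaker modules and their classical analogues, and we
prove the expansion from which the rest of the paper follows.

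\subsection{Good algebras and dual bases}\label{sec:good}

Let $\g=\bigoplus_{j\in\Z}\g_j$ be a \emph{good grading} for $f$. This means
that it is a Lie algebra grading with $f\in\g_{-2}$, and that
$\ad(f):\g_j\to\g_{j-2}$ is injective for $j\geqslant1$ and surjective for
$j\leqslant1$. Set $\chi=(f\mid\cdot)$, where $(\cdot\mid\cdot)$ is a fixed
nondegenerate invariant symmetric form. Then $\chi$ vanishes on $\g_j$ for
$j\neq2$.

The skew form $\chi([\cdot,\cdot])$ pairs $\g_j$ with $\g_{2-j}$. Its radical
is $\Ker\ad(f)\subseteq\g_{\leqslant0}$, so it is symplectic on $\g_1$.
A Lagrangian subspace $\mathfrak l\subseteq\g_1$ determines the
\emph{good algebra}
$$\m=\mathfrak l\oplus\g_{\geqslant2},$$
on which $\chi$ is a character. Set $M=\exp\m$.

Choose a homogeneous basis $y_1,\dots,y_m$ of $\m$, ordered so that its
degrees satisfy $d_1\geqslant\dots\geqslant d_m\geqslant1$. Since $\m$ meets
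the radical trivially, there are elements
\begin{equation}\label{eq:dual}
x_j\in\g_{2-d_j}\quad\text{such that}\quad\chi([y_i,x_j])=\delta_{ij}
\qquad(1\leqslant i,j\leqslant m).
\end{equation}

\subsection{Statement of the expansion}

\begin{definition}
A \emph{Whittaker system} for $f$ is a vector space $V$ equipped with
\begin{itemize}
\item a bilinear map $\g\times V\to V$, written $(z,v)\mapsto zv$,
\item a representation $y\mapsto D_y$ of $\m$ by locally nilpotent operators,
\item an operator $\hbar$ commuting with every $D_y$,
\end{itemize}
such that, for all $y\in\m$, $z\in\g$ and $v\in V$,
\begin{align}
D_y(zv)&=zD_yv+[y,z]v,\label{eq:W1}\\
yv&=\chi(y)v+\hbar D_yv.\label{eq:W2}
\end{align}
A \emph{morphism} is a linear map commuting with all $z$ and all $D_y$.
The space $\Wh(V)$ of \emph{Whittaker vectors} is the common kernel of the
$D_y$.
\end{definition}

There are two basic examples.

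\emph{Quantum example.} A \emph{Whittaker module} is a $\g$-module on which
$y-\chi(y)$ is locally nilpotent for every $y\in\m$. It is a Whittaker system
with $D_y=y-\chi(y)$ and $\hbar=1$.

\emph{Classical example.} Let $Z$ be an affine $M$-variety with an
equivariant map to $\chi+\m^\perp\subseteq\g^*$. Let $z\in\g$ act on $\C[Z]$
as multiplication by the pullback of the linear function $z$, and let $D$ be
the differential of the $M$-action. This is a Whittaker system with
$\hbar=0$, and $\Wh(\C[Z])=\C[Z]^M$.

For $a\in\Z_{\geqslant0}^m$, write $x^a$ for the operator
$x_1^{a_1}\cdots x_m^{a_m}$.

\begin{theorem}\label{thm:taylor}
For every Whittaker system $V$, the map
$$\tau_V:\bigoplus_{a\in\Z_{\geqslant0}^m}\Wh(V)\longrightarrow V,
\qquad (w_a)_a\longmapsto\sum_a x^aw_a,$$
is bijective.
\end{theorem}

\begin{corollary}\label{cor:exact}
A sequence of morphisms of Whittaker systems is exact if and only if its
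image under $\Wh$ is exact. In particular, a morphism is bijective as soon as
it is bijective on Whittaker vectors.
\end{corollary}

\begin{proof}
Morphisms commute with the $x^a$. So $\tau$ identifies the sequence, as a
sequence of vector spaces, with a direct sum of copies of its image under
$\Wh$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:taylor}}

We begin with the well-known case of one variable.

\begin{lemma}\label{lem:one}
Let $D,X$ be operators on a vector space, with $[D,X]=1$ and $D$ locally
nilpotent. Then every vector $v$ is a finite sum $\sum_n X^nw_n$ with
uniquely determined $w_n\in\Ker D$.
\end{lemma}

\begin{proof}
For $w\in\Ker D$ we have $DX^nw=nX^{n-1}w$. Applying $D^p$ to a relation
$\sum_{n\leqslant p}X^nw_n=0$ gives $p!\,w_p=0$, whence uniqueness. For
existence, use induction on the least $p$ with $D^pv=0$: if
$Dv=\sum X^nw_n$, then $v-\sum X^{n+1}w_n/(n+1)$ lies in $\Ker D$.
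\end{proof}

Write $D_i=D_{y_i}$. The graded algebra
$\U(\m)=\bigoplus_{n\geqslant0}\U(\m)_n$ acts on $V$ through $D$.
For $k\in\Z$, set
$$F_k=\{v\in V\mid \U(\m)_n\,v=0\ \text{for all } n>k\}.$$
Then $F_k=0$ for $k<0$ and $F_0=\Wh(V)$. Moreover $\hbar F_k\subseteq F_k$,
and $D_yF_k\subseteq F_{k-d}$ if $y$ has degree $d$. Since
$\U(\m)_n=\sum_i\U(\m)_{n-d_i}\,y_i$ for $n>0$, we have
\begin{equation}\label{eq:rec}
v\in F_k\iff D_iv\in F_{k-d_i}\ \text{for all } i\qquad(k\geqslant0).
\end{equation}
The $F_k$ exhaust $V$. Indeed, local nilpotence, applied successively to
$D_m,\dots,D_1$, shows that a given vector is killed by all but finitely many
of the PBW monomials $D_1^{a_1}\cdots D_m^{a_m}$.

\begin{claim}\label{claim:degree}
If $z\in\g_j$ and $v\in F_k$, then $zv\in F_{k+2-j}$.
\end{claim}

\begin{proof}[Proof of the claim]
Put $n=k+2-j$, and suppose first that $n<0$. If $k<0$, then $v=0$. Otherwise
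$j>k+2\geqslant2$, so $z\in\m$, $\chi(z)=0$ and $D_zv=0$, and \eqref{eq:W2}
gives $zv=0$.

For $n\geqslant0$ we use induction on $n$. By \eqref{eq:W1},
$$D_i(zv)\in\g_jF_{k-d_i}+\g_{j+d_i}F_k\subseteq F_{n-d_i}$$
for all $i$. Hence $zv\in F_n$ by \eqref{eq:rec}.
\end{proof}

Let $N=\bigoplus_{k\geqslant0}F_k/F_{k-1}$. It is a graded $\m$-module on
which $D_i$ has degree $-d_i$. By Claim~\ref{claim:degree}, $x_j$ induces an
operator $X_j$ of degree $d_j$ on $N$.

\begin{claim}\label{claim:weyl}
On $N$ we have $[D_i,X_j]=\delta_{ij}$ for $i\leqslant j$. The common kernel
of the $D_i$ on $N$ is $F_0$.
\end{claim}

\begin{proof}[Proof of the claim]
For $i\leqslant j$, the element $y=[y_i,x_j]$ has degree
$2+d_i-d_j\geqslant2$, so it lies in $\m$. By \eqref{eq:dual},
\eqref{eq:W1} and \eqref{eq:W2}, we have on $V$
$$[D_i,x_j]=\delta_{ij}+\hbar D_y.$$
The last term maps $F_k$ into $F_{k+d_j-d_i-2}$. So it does not contribute to
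$[D_i,X_j]$, which has degree $d_j-d_i$.

The common kernel is a graded subspace containing $F_0$. Suppose that it
contains the class of $v\in F_k$, where $k\geqslant1$. Then
$D_iv\in F_{k-1-d_i}$ for all $i$, so $v\in F_{k-1}$ by \eqref{eq:rec}, and
the class is zero.
\end{proof}

Let $N^j\subseteq N$ be the common kernel of $D_1,\dots,D_j$, so that $N^0=N$
and $N^m=\Wh(V)$. The subspace $N^{j-1}$ is stable under $X_j$ by
Claim~\ref{claim:weyl}. It is also stable under $D_j$: for $i<j$, the bracket
$[y_i,y_j]$ has degree greater than $d_i$, hence is a combination of
$y_1,\dots,y_{i-1}$. Lemma~\ref{lem:one} thus expands every vector of
$N^{j-1}$ uniquely in powers of $X_j$, with coefficients in $N^j$. Doing this
for $j=1,\dots,m$, we write every vector of $N$ uniquely as
$$\sum_a X_1^{a_1}\cdots X_m^{a_m}w_a,\qquad w_a\in\Wh(V).$$

Place the summand of index $a$ in the source of $\tau_V$ in degree
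$\sum_i a_id_i$. Then $\tau_V$ is a filtered map, and we have just shown that
$\gr\tau_V$ is bijective. Both filtrations are exhaustive and vanish in
negative degrees, so $\tau_V$ is bijective. \qed

\section{Reduction by stages for Slodowy slices}\label{sec:classical}

The description of $S_f$ as a Hamiltonian reduction is due to Kostant in the
regular case \cite{Ko} and to Gan and Ginzburg in general \cite{GG}; see
\cite{BG} for good gradings. We recover it from Theorem~\ref{thm:taylor}, and
then prove Main Theorems~\ref{main:free} and~\ref{main:classical}.

\subsection{Slodowy slices}

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $e\in\g_2$ and $h\in\g_0$.
Such a triple exists by \cite[Lemma 1.1]{EK}; it is zero if $f=0$.
The \emph{Slodowy slice} is
$$S_f=\chi+\Ker\ad^*(e)=\chi+[e,\g]^\perp\subseteq\g^*.$$
The coadjoint action of $M$ has moment map $\mu(\xi)=(\xi-\chi)|_\m$. Its
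zero fibre $\chi+\m^\perp$ has coordinate ring $A=\Sym(\g)/I$, where the ideal
$I$ of the symmetric algebra is generated by the $y-\chi(y)$, $y\in\m$.
The algebra $\Poi(\g,f)=A^M$ is a Poisson algebra, whose bracket is computed
on representatives in $\Sym(\g)$.

\begin{theorem}[{\cite[Lemma 2.1]{GG}}]\label{thm:GG}
The action map $\phi:M\times S_f\to\mu^{-1}(0)$ is an isomorphism. In
particular $S_f\cong\mu^{-1}(0)/M$ and $\C[S_f]\cong\Poi(\g,f)$.
\end{theorem}

\begin{proof}
By $\mathfrak{sl}_2$-theory, $\g=[e,\g]\oplus\Ker\ad(f)$, and both summands
are graded. So $[e,\g]$ contains $\m$, and we may choose the $x_j$ of
\eqref{eq:dual} in $[e,\g]$. The $2m$ vectors $y_i,x_j$ are linearly
independent, by \eqref{eq:dual} and $\chi([\m,\m])=0$. They form a basis of
$[e,\g]$, since goodness of the grading gives
$$\dim[e,\g]=\operatorname{rank}\ad(f)
=\dim\g_{\geqslant2}+\dim\g_{\leqslant-1}=2m.$$
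As $\chi(x_j)=0$, it follows that $S_f\subseteq\mu^{-1}(0)$ and
$\C[S_f]=A/(x_1,\dots,x_m)$.

Theorem~\ref{thm:taylor} says that $A$ is a polynomial ring in
$x_1,\dots,x_m$ over $A^M$. Hence the restriction map $A^M\to\C[S_f]$ is
bijective. This is the map induced on Whittaker vectors by the morphism of
Whittaker systems $\phi^*:A\to\C[M\times S_f]$. By
Corollary~\ref{cor:exact}, $\phi^*$ is bijective.
\end{proof}

\subsection{Statement of reduction by stages}

Assume \eqref{H}. Then $I_1\subseteq I_2$, that is,
$\mu_2^{-1}(0)\subseteq\mu_1^{-1}(0)$. By \eqref{eq:ideal}, we have
$\{u,y-\chi_1(y)\}\in I_1$ for $u\in\m_2$ and $y\in\m_1$. This shows both that
$I_1$ is $M_2$-stable and that, for $u\in\m_0$, the element
$$\bar u=(u-\chi_2(u))\bmod I_1$$
lies in $\Poi(\g,f_1)$. Let $I_0$ be the ideal of $\Poi(\g,f_1)$ generated by
these elements.

\begin{theorem}\label{thm:free}
The coadjoint action induces a Hamiltonian action of $M_0$ on
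$\mu_1^{-1}(0)/M_1\cong S_1$, with moment map
$\mu_0([\xi])=(\xi-\chi_2)|_{\m_0}$. The map
$$M_0\times S_2\longrightarrow\mu_0^{-1}(0),\qquad
(g,\xi)\longmapsto[\Ad^*(g)\xi],$$
is an $M_0$-equivariant isomorphism onto the scheme-theoretic zero fibre.
\end{theorem}

\begin{theorem}\label{thm:classical}
The map
$$\Psi:(\Poi(\g,f_1)/I_0)^{M_0}\longrightarrow\Poi(\g,f_2),\qquad
(X\bmod I_1)\bmod I_0\longmapsto X\bmod I_2,$$
is an isomorphism of Poisson algebras. Thus
$\mu_0^{-1}(0)/M_0\cong\mu_2^{-1}(0)/M_2\cong S_2$ as Poisson varieties.
\end{theorem}

\subsection{Proof of Theorems \ref{thm:free} and \ref{thm:classical}}

By \eqref{H}, the unipotent group $M_2$ is the semidirect product
$M_1\rtimes M_0$. So $M_0$ acts on $\Poi(\g,f_1)=A_1^{M_1}$ by Poisson
automorphisms, and $u\in\m_0$ acts as $\{\bar u,\cdot\}$. The map
$u\mapsto\bar u$ is an $M_0$-equivariant Lie algebra homomorphism, because
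$\chi_2$ is a character. Hence the action is Hamiltonian with moment map
$\mu_0$, and $\C[\mu_0^{-1}(0)]=\Poi(\g,f_1)/I_0$.

The ideal $I_2/I_1$ of $A_1$ is generated by the $M_1$-invariant elements
$\bar u_1,\dots,\bar u_r$. So we have an exact sequence of Whittaker systems
for $f_1$,
$$A_1^{\oplus r}\xrightarrow{\ (v_s)\mapsto\sum v_s\bar u_s\ }A_1
\longrightarrow A_2\longrightarrow0.$$
Corollary~\ref{cor:exact} turns it into an $M_0$-equivariant algebra
isomorphism
\begin{equation}\label{eq:theta}
\theta:\Poi(\g,f_1)/I_0\xrightarrow{\ \sim\ }A_2^{M_1}.
\end{equation}
By Theorem~\ref{thm:GG},
$A_2^{M_1}\cong\C[M_2\times S_2]^{M_1}\cong\C[M_0\times S_2]$. The composite
with $\theta$ is the comorphism of the map in Theorem~\ref{thm:free}, which is
therefore an isomorphism.

The restriction of $\theta$ to $M_0$-invariants is $\Psi$, so $\Psi$ is
bijective. It preserves brackets, since on both sides they are computed on
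representatives in $\Sym(\g)$. \qed

\section{Reduction by stages for finite W-algebras}\label{sec:quantum}

We recall Premet's definition of finite W-algebras \cite{Pr} and prove Main
Theorem~\ref{main:quantum}. The proof depends on Section~\ref{sec:taylor}
only. Afterwards we recover the compatibility with Kazhdan filtrations, which
is an intermediate step in \cite{GJ}.

\subsection{Finite W-algebras}\label{sec:W}

Let $\widehat I$ be the left ideal of $\U(\g)$ generated by the $y-\chi(y)$,
$y\in\m$, and set $Q=\U(\g)/\widehat I$. On $Q$, left multiplication by
$y-\chi(y)$ coincides with $\ad(y)$. So $Q$ is a Whittaker module.
The \emph{finite W-algebra} is
$$\U(\g,f)=Q^{\ad(\m)}=\Wh(Q).$$
The class of $Y\in\U(\g)$ lies in $\Wh(Q)$ exactly when
$\widehat IY\subseteq\widehat I$. Multiplication of representatives therefore
makes $\U(\g,f)$ an algebra, and $Q$ a $(\U(\g),\U(\g,f))$-bimodule.

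\subsection{Statement of reduction by stages}

Assume \eqref{H}. By \eqref{eq:ideal}, for $u\in\m_0$ the element
$$\widehat u=(u-\chi_2(u))\bmod\widehat I_1$$
lies in $\U(\g,f_1)$. The map $u\mapsto\widehat u$ is a Lie algebra
homomorphism, and it is injective by the PBW theorem. Let $\widehat I_0$ be
the left ideal of $\U(\g,f_1)$ generated by its image, and set
$$Q_0=\U(\g,f_1)/\widehat I_0,\qquad
\U_0=Q_0^{\ad(\m_0)}
=\{v\in Q_0\mid\widehat uv=0\ \text{for all } u\in\m_0\}.$$
As in Section~\ref{sec:W}, multiplication of representatives makes $\U_0$ an
algebra and $Q_0$ a $(\U(\g,f_1),\U_0)$-bimodule. The algebra $\U_0$ is the
quantum Hamiltonian reduction of $\U(\g,f_1)$ by $\m_0$.

\begin{theorem}\label{thm:quantum}
The map
$$\widehat\Psi:\U_0\longrightarrow\U(\g,f_2),\qquad
(X\bmod\widehat I_1)\bmod\widehat I_0\longmapsto X\bmod\widehat I_2,$$
is a well-defined isomorphism of algebras.
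\end{theorem}

\subsection{Proof of Theorem \ref{thm:quantum}}

By \eqref{H}, we have
$\widehat I_2=\widehat I_1+\sum_s\U(\g)(u_s-\chi_2(u_s))$. This gives an exact
sequence of Whittaker modules for $f_1$,
$$Q_1^{\oplus r}\xrightarrow{\ (v_s)\mapsto\sum v_s\widehat u_s\ }Q_1
\longrightarrow Q_2\longrightarrow0.$$
By Corollary~\ref{cor:exact}, the sequence
$$\U(\g,f_1)^{\oplus r}\longrightarrow\U(\g,f_1)\longrightarrow\Wh_1(Q_2)
\longrightarrow0$$
is exact. The image of its first arrow is $\widehat I_0$, so reduction modulo
$\widehat I_2$ is a bijection
$$\widehat\theta:Q_0\xrightarrow{\ \sim\ }\Wh_1(Q_2).$$
For $u\in\m_0$, it carries left multiplication by $\widehat u$ to left
multiplication by $u-\chi_2(u)$. The common kernel of these operators is
$\U_0$ on the left, and $\Wh_2(Q_2)=\U(\g,f_2)$ on the right. So
$\widehat\theta$ restricts to a bijection between them, which is
$\widehat\Psi$. It is an algebra homomorphism, since both products are
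computed on representatives in $\U(\g)$. \qed

\subsection{Compatibility with Kazhdan filtrations}

This subsection is not needed for the Main Theorems. Let $K_n\U(\g)$ be the
span of the products $z_1\cdots z_p$ with $z_s\in\g^{(2)}_{j_s}$ and
$\sum_s(2-j_s)\leqslant n$. Subquotients of $\U(\g)$ receive the induced
filtration.

Suppose that $\m_1$ is a graded subspace for the second grading. This holds
under the assumptions of \cite{GJ}. There the two gradings commute and
$\m_0\subseteq\g^{(1)}_0$, so that $\m_1=\m_2\cap\g^{(1)}_{\geqslant1}$.

\begin{proposition}
The map $\widehat\Psi$ is an isomorphism of filtered algebras. Moreover
$\gr\U_0\cong(\Poi(\g,f_1)/I_0)^{M_0}$ and $\gr\U(\g,f_2)\cong\Poi(\g,f_2)$,
and under these identifications $\gr\widehat\Psi=\Psi$.
\end{proposition}

\begin{proof}
Consider the Rees module $R_i=\bigoplus_n(K_nQ_i)\,t^n$. Let
$z\in\g^{(2)}_j$ act on it as $t^{2-j}z$, set $D_y=t^{-j}\ad(y)$ for
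$y\in\m_i\cap\g^{(2)}_j$, and set $\hbar=t^2$. Identity \eqref{eq:W2} holds
because $\chi_2(y)=0$ unless $j=2$. So $R_i$ is a Whittaker system for $f_k$
whenever $k\leqslant i$.

The PBW theorem gives $\gr Q_i=A_i$, hence an exact sequence
$0\to R_i\xrightarrow{t}R_i\to A_i\to0$. Applying Corollary~\ref{cor:exact},
we get $\gr\Wh_k(Q_i)=A_i^{M_k}$ for $k\leqslant i$.

The same corollary shows that $\Wh_1(R_1)\to\Wh_1(R_2)$ is surjective. This
says that $\widehat\theta$ maps $K_nQ_0$ onto $K_n\Wh_1(Q_2)$ for every $n$.
Hence $\widehat\theta$ and its restriction $\widehat\Psi$ are filtered
isomorphisms. Now $\gr Q_0$ is a quotient of $\gr\U(\g,f_1)=\Poi(\g,f_1)$, and
$\gr\widehat\theta:\gr Q_0\to A_2^{M_1}$ is a bijection induced by reduction
modulo $I_2$. Comparing with \eqref{eq:theta} gives
$\gr Q_0=\Poi(\g,f_1)/I_0$ and $\gr\widehat\theta=\theta$. Therefore
$\gr\U_0=\theta^{-1}(\Poi(\g,f_2))$ and $\gr\widehat\Psi=\Psi$.
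\end{proof}

\section{The Skryabin equivalence by stages}

We first read off Skryabin's theorem \cite{Sk} from
Theorem~\ref{thm:taylor}. Main Theorem~\ref{main:skryabin} then follows by
comparing the equivalences for $f_1$ and $f_2$.

\subsection{The equivalence in one stage}

For a Whittaker module $V$, the space $\Wh(V)=\Hom_\g(Q,V)$ is a
$\U(\g,f)$-module. The functor $\Wh$ has the left adjoint
$\Ind(E)=Q\otimes_{\U(\g,f)}E$. Let $\whcat(\g,f,\m)$ be the category of
finitely generated Whittaker modules, and $\module{\U(\g,f)}$ that of finitely
generated $\U(\g,f)$-modules.

\begin{theorem}[\cite{Sk}]\label{thm:skryabin}
The functors $\Wh$ and $\Ind$ are quasi-inverse equivalences between Whittaker
modules and $\U(\g,f)$-modules. They restrict to an equivalence
$\whcat(\g,f,\m)\simeq\module{\U(\g,f)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:taylor}, the classes of the $x^a$ form a basis of the
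right $\U(\g,f)$-module $Q$. So $\Ind(E)=\bigoplus_ax^a\otimes E$ is a direct
sum of copies of $E$. In these terms, the counit $\Ind(\Wh(V))\to V$ is the
bijection $\tau_V$. The unit $\eta:E\to\Wh(\Ind(E))$ is also bijective,
because $\tau_{\Ind(E)}\circ\bigoplus_a\eta$ is the identity.

If $E$ is finitely generated, so is $\Ind(E)$. Conversely, finitely many
generators of $\Ind(E)$ lie in $\Ind(E')$ for some finitely generated
submodule $E'\subseteq E$. The direct sum decomposition then forces $E'=E$.
\end{proof}

\subsection{Statement of the equivalence by stages}

Assume \eqref{H}, and identify $\U_0$ with $\U(\g,f_2)$ through
$\widehat\Psi$. Write $\whcat_i=\whcat(\g,f_i,\m_i)$ for $i=1,2$, so that
$\whcat_2\subseteq\whcat_1$. Let $\whcat_0$ be the category of finitely
generated $\U(\g,f_1)$-modules on which every $\widehat u$, $u\in\m_0$, is
locally nilpotent. For $E\in\whcat_0$, the common kernel of the $\widehat u$
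is the $\U_0$-module
$$\Wh_0(E)=\Hom_{\U(\g,f_1)}(Q_0,E).$$

\begin{theorem}\label{thm:stages}
The functors $\Wh_1$ and $\Ind_1$ restrict to an equivalence
$\whcat_2\simeq\whcat_0$, and $\Wh_2=\Wh_0\circ\Wh_1$ on $\whcat_2$.
The functor $\Wh_0:\whcat_0\to\module{\U(\g,f_2)}$ is an equivalence, with
quasi-inverse $\Ind_0=Q_0\otimes_{\U_0}(\cdot)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:stages}}

Let $V\in\whcat_1$, and let $z=y+u$ with $y\in\m_1$ and $u\in\m_0$.
On $\Wh_1(V)$, the operator $z-\chi_2(z)$ acts as $\widehat u$. The vectors of
$V$ killed by a power of $z-\chi_2(z)$ form a $\g$-submodule, because $\ad(z)$
is nilpotent. Since $\Wh_1(V)$ generates $V$, the operator $z-\chi_2(z)$ is
locally nilpotent on $V$ if and only if $\widehat u$ is locally nilpotent on
$\Wh_1(V)$. Thus $V\in\whcat_2$ if and only if $\Wh_1(V)\in\whcat_0$.
Theorem~\ref{thm:skryabin} for $f_1$ now gives $\whcat_2\simeq\whcat_0$.

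For $V\in\whcat_2$, the subspaces $\Wh_0(\Wh_1(V))$ and $\Wh_2(V)$ of $V$ are
equal. Their module structures agree, since both are given by representatives
in $\U(\g)$. So $\Wh_2=\Wh_0\circ\Wh_1$. As $\Wh_1$ and $\Wh_2$ are
equivalences, $\Wh_0$ is an equivalence from $\whcat_0$ to
$\module{\U(\g,f_2)}$.

Finally, $\widehat u$ acts on the cyclic module $Q_0$ as the locally nilpotent
operator $\ad(u)$, so $\Ind_0$ takes values in $\whcat_0$. Being left adjoint
to the equivalence $\Wh_0$, it is a quasi-inverse. \qed

\end{document}
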